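\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CT}{CT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Symplectic $n$-level densities from Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mason and Snaith showed that the limiting $n$-level densities of
$USp(2N)$ agree with the formulae of Rubinstein and Gao for quadratic
Dirichlet $L$-functions when the Fourier support lies in
$\sum|u_i|<1$ and $\sum|u_i|<2$, and they found the random matrix
formula for $\sum|u_i|<3$. We give a short proof of all three results.
It starts from Weyl's integration formula and uses two Gram
determinants, two Vandermonde determinants and a limit of Riemann sums.
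No ratios theorem, contour integration, function field or operator
theory is required. The outcome is one formula, valid for every compact
support, whose first one, two and three terms give the three results.
\end{abstract}

\maketitle

\section{Introduction}

According to the density conjecture of Katz and Sarnak \cite{KS}, the
low zeros of the $L$-functions in a natural family are distributed,
after scaling, like the small eigenangles of a large matrix from a
classical compact group. For the functions $L(s,\chi_d)$ attached to
quadratic characters the group is $USp(2N)$.

The conjecture is tested on products $f_1(x_1)\cdots f_n(x_n)$ whose
Fourier transform $\prod_i\hat f_i(u_i)$ is supported in a region
$\sum|u_i|<q$, where
\[
\hat f(u)=\int_\R f(x)e^{2\pi ixu}\,dx .
\]
The case $n=1$ goes back to \"Ozl\"uk and Snyder \cite{OS}. Rubinstein
\cite{Ru} treated every $n$ with $q=1$. Under the Generalized Riemann
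Hypothesis (GRH), Gao \cite{Gao} evaluated the density of zeros for
$q=2$. His answer was identified with the symplectic prediction by Gao
himself for $n\le3$, by Levinson and Miller \cite{LM} for $n\le7$, and
by Entin, Roditty-Gershon and Rudnick \cite{ERR} for all $n$. The last
of these proofs repeats Gao's calculation for hyperelliptic curves over
finite fields and then applies the Katz--Sarnak equidistribution
theorem.

Mason and Snaith \cite{MS} made the identification within random matrix
theory, and also worked out the prediction for $q=3$. They begin with a
contour integral formula which their memoir \cite{MSmem} derives from
the ratios theorem. The terms that appear beyond $q=1$ are then
evaluated by separating contours and tracking cancellations among
residues. The same route is taken by Chandee, Lee and Li \cite{CLL} for
an orthogonal family, and its unitary counterpart is used for moments
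of traces in \cite{Ben}. Another method expands cumulants
\cite{HR,HM}; outside the Gaussian range this too calls for substantial
combinatorics.

Here we read off the $n$-level density as a Taylor coefficient of the
average of $1/\det h(U)$, for a suitable polynomial $h$. That average
is a Gaussian factor times a finite determinant (Lemma \ref{lem:key}).
The Gaussian factor gives Rubinstein's formula, the $1\times1$ principal
minors give Gao's additional terms, and the $2\times2$ principal minors
give those of Mason and Snaith. Nothing remains to be cancelled.

The identity in Lemma \ref{lem:key} is known. It is a special case of a
formula of Basor and Ehrhardt \cite[Proposition 4.1, case (III)]{BE},
the symplectic analogue of the Geronimo--Case--Borodin--Okounkov
identity \cite{GC,BO}. Their proof uses determinants of trace class
perturbations of the identity, and Betea \cite{Be} obtains formulae of
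this type with free fermions. The formula has been applied to central
limit theorems for traces, for instance in \cite{CJL}. Closest to our
use of it is the work of Basor and Conrey \cite{BC}, who showed that
Fredholm expansions of such identities produce the ``swap'' terms of
the ratios theorem.

Our contribution is a proof of the lemma by a few lines of
finite-dimensional linear algebra, and a direct passage from it to the
densities which bypasses the ratios theorem. The functions $\phi_j$ in
the proof come from the classical Bernstein--Szeg\H{o} polynomials
\cite[\S2.6]{Sz}, although we use them also in low degrees, where they
are not orthogonal. The product that gives the Gaussian factor is the
one in Littlewood's identity (compare \cite{BR}), and the conversion of
linear statistics into traces is as in \cite{HR}. None of these results
is assumed. As in \cite{MS}, we quote the arithmetic evaluations of
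Rubinstein and Gao, since they are the expressions to be matched.

\section{Results}\label{sect:results}

Throughout, $f_1,\dots,f_n$ are even Schwartz functions with compactly
supported Fourier transforms. This includes all test functions in the
three theorems of \cite{MS}. We may suppose that no $f_i$ is identically
zero. If $U\in USp(2N)$ has eigenvalues
$e^{\pm i\theta_1},\dots,e^{\pm i\theta_N}$, put
\begin{equation}\label{eq:W}
\begin{split}
Z(f)&=\sum_{j=1}^N\sum_{\pm}\sum_{m\in\Z}
f\Big(\frac N\pi(\pm\theta_j+2\pi m)\Big),\\
W_N&=\int_{USp(2N)}Z(f_1)\cdots Z(f_n)\,dU,
\end{split}
\end{equation}
where $dU$ is Haar probability measure. Thus $W_N$ is the $n$-level
density of \cite{MS}: the eigenangles are extended periodically and the
$n$ indices need not be distinct.

Write $[n]=\{1,\dots,n\}$, and let $\sqcup$ denote disjoint union. Sums
over decompositions of a set are over ordered decompositions. For
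$T\subseteq[n]$ define
\begin{align}
P(T)&=\sum_{\text{pairings of }T}\ \prod_{\text{pairs }\{i,j\}}
2\int_\R|u|\hat f_i(u)\hat f_j(u)\,du,\\
G(T)&=\sum_{T_1\sqcup T_2\sqcup T_3=T}\
\prod_{i\in T_1}\Big(\int_\R f_i\Big)
\prod_{i\in T_2}\Big(-\frac12\int_\R\hat f_i\Big)\,P(T_3).\label{eq:G}
\end{align}
Here $P(\emptyset)=1$, and $P(T)=0$ when $|T|$ is odd. Next let
\begin{equation}\label{eq:g}
g_i(u)=-2\sgn(u)\hat f_i(u),
\end{equation}
with $\sgn(0)=0$, and for non-empty $S\subseteq[n]$ let $g_S$ be the
convolution of the $g_i$ with $i\in S$. Finally, set
\begin{equation}\label{eq:E}
E(S_1,\dots,S_r)=(-1)^r\int_{(1/2,\infty)^r}
\det\big(g_{S_\ell}(x_\ell+x_m)\big)_{\ell,m=1}^r\,dx_1\cdots dx_r,
\end{equation}
with the value $1$ when $r=0$.

\begin{theorem}\label{thm:main}
For test functions as above,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}W_N=\sum_{r=0}^n\frac1{r!}
\sum_{\substack{T\sqcup S_1\sqcup\dots\sqcup S_r=[n]\\
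S_1,\dots,S_r\ne\emptyset}}G(T)\,E(S_1,\dots,S_r).
\end{equation}
If $\prod_i\hat f_i(u_i)$ is supported in $\sum|u_i|<q$, then all terms
with $r\ge q$ vanish.
\end{theorem}

Theorems 4.1, 5.2 and 6.1 of \cite{MS} follow from the cases $q=1,2,3$,
which we write out in Sections \ref{sect:1}, \ref{sect:2} and
\ref{sect:3}. One lemma serves for every $q$.

\begin{lemma}\label{lem:key}
Let $M\ge N$ and $h(z)=\prod_{i=1}^M(1-a_iz)$, where the $a_i$ are
complex numbers, possibly zero, with $|a_i|<1$. Define $v_k$ and $c_k$
by the expansions on $|z|=1$
\[
-\log h(z)=\sum_{k\ge1}v_kz^k,\qquad
\frac{h(z)}{h(1/z)}=\sum_{k\in\Z}c_kz^k,
\]
and let $F_N=\det(\delta_{jk}-c_{j+k})_{N<j,k\le M}$. Then
\begin{equation}\label{eq:key}
\int_{USp(2N)}\frac{dU}{\det h(U)}
=\exp\Big(\sum_{k\ge1}\big(\tfrac12kv_k^2-v_{2k}\big)\Big)\,F_N .
\end{equation}
\end{lemma}

\section{Proof of the key lemma and the limit formula}

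\begin{proof}[Proof of Lemma \ref{lem:key}]
Both sides are holomorphic in $(a_1,\dots,a_M)$, so we may take the
$a_i$ real, distinct and non-zero. Let $s_j(z)=z^j-z^{-j}$, and let
$\CT$ denote the constant term of a Laurent expansion on the unit
circle. Give the real span $V$ of $s_1,\dots,s_M$ the inner product
\[
\langle\xi,\eta\rangle=\frac12\CT\frac{\xi(z)\eta(1/z)}{h(z)h(1/z)},
\quad\text{so that}\quad
\langle s_j,s_k\rangle=\frac2\pi\int_0^\pi
\frac{\sin j\theta\,\sin k\theta}{|h(e^{i\theta})|^2}\,d\theta .
\]
For $0\le N\le M$ put $D_N=\det(\langle s_j,s_k\rangle)_{j,k=1}^N>0$,
an empty determinant being $1$. By Weyl's integration formula, the
eigenangles of $U$ have density
$\frac1{N!}(\frac2\pi)^N\big(\det(\sin k\theta_j)_{j,k=1}^N\big)^2$ on
$[0,\pi]^N$. Also $\det h(U)=\prod_j|h(e^{i\theta_j})|^2$. Expanding the
squared determinant and integrating term by term (Andr\'eief's identity)
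shows that the left side of \eqref{eq:key} is $D_N$.

For $1\le j\le M$ define
\[
\phi_j(z)=z^jh(1/z)-z^{-j}h(z).
\]
This is a linear combination of the $s_{j-m}$ with $0\le m\le M$, and so
lies in $V$. Every $\eta\in V$ satisfies $\eta(1/z)=-\eta(z)$. Hence the
two terms of $\phi_j$ contribute equally to
$\langle\phi_j,\eta\rangle$, and
$\langle\phi_j,\eta\rangle=\CT\big(z^j\eta(1/z)/h(z)\big)$. Since $1/h$
is a power series with constant term $1$, we obtain
\begin{align}
\langle\phi_j,s_k\rangle&=\CT\frac{z^{j-k}-z^{j+k}}{h(z)}=\delta_{jk}
\qquad(1\le k\le j),\label{eq:ps}\\
\langle\phi_j,\phi_k\rangle&=
\CT\Big(z^{j-k}-z^{j+k}\frac{h(1/z)}{h(z)}\Big)
=\delta_{jk}-c_{j+k}.\label{eq:pp}
\end{align}

Consider the list
$(b_1,\dots,b_M)=(s_1,\dots,s_N,\phi_{N+1},\dots,\phi_M)$, and let
$\alpha_N$ be its determinant with respect to the basis $s_1,\dots,s_M$.
By \eqref{eq:ps}, the matrix $(\langle b_j,s_k\rangle)$ is block upper
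triangular with unitriangular lower right block, and the matrix
$(\langle b_j,b_k\rangle)$ is block diagonal. With \eqref{eq:pp} this
gives
\[
\alpha_ND_M=\det(\langle b_j,s_k\rangle)=D_N,\qquad
\alpha_N^2D_M=\det(\langle b_j,b_k\rangle)=D_NF_N .
\]
Dividing, we find $\alpha_N=F_N$, and therefore $D_N=D_MF_N$.

It remains to compute $D_M$, which is $1/\alpha_0$ by the case $N=0$.
Evaluate the functions $\phi_j$ and $s_j$ at $a_1,\dots,a_M$. As
$h(1/a_i)=0$, we have $\phi_j(a_i)=-a_i^{-j}h(a_i)$. Also $s_j(z)$ is
$z-z^{-1}$ times a monic polynomial of degree $j-1$ in $z+z^{-1}$.
Vandermonde's formula thus gives
\begin{align*}
\det(\phi_j(a_i))&=\prod_i\frac{-h(a_i)}{a_i}\
\prod_{i<j}(a_j^{-1}-a_i^{-1}),\\
\det(s_j(a_i))&=\prod_i\frac{a_i^2-1}{a_i}\
\prod_{i<j}(a_j^{-1}-a_i^{-1})(1-a_ia_j).
\end{align*}
The first determinant is $\alpha_0$ times the second, and
$\prod_ih(a_i)=\prod_{i,j}(1-a_ia_j)$. So
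$\alpha_0=\prod_{i<j}(1-a_ia_j)$. Since $kv_k=\sum_ia_i^k$,
\[
\log D_M=\sum_{k\ge1}\frac1k\sum_{i<j}a_i^ka_j^k
=\sum_{k\ge1}\big(\tfrac12kv_k^2-v_{2k}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $[-\sigma_i,\sigma_i]$ be the smallest interval containing the
support of $\hat f_i$, and let $\sigma=\sum_i\sigma_i$. Poisson
summation over $m$ in \eqref{eq:W} gives
\[
Z(f_i)=\hat f_i(0)+\tr p_i(U),\qquad
p_i(z)=\frac1N\sum_{k\ge1}\hat f_i\Big(\frac k{2N}\Big)z^k ,
\]
where $p_i$ is a polynomial of degree at most $2N\sigma_i$. Fix $N$ and
an integer $M\ge\max(N,2N\sigma)$. We apply Lemma \ref{lem:key} to
\[
h(z)=\prod_{i=1}^n\big(1-t_ip_i(z)\big),
\]
with the complex parameters $t_i$ so small that $h$ has no zero in
$|z|\le2$. Everything in \eqref{eq:key} is then holomorphic in the
$t_i$. Write $t_S=\prod_{i\in S}t_i$, and let $\equiv$ denote equality
of Taylor series modulo $t_1^2,\dots,t_n^2$. Then
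\begin{gather}
\frac1{\det h(U)}\equiv\prod_i\big(1+t_i\tr p_i(U)\big),\qquad
v_k\equiv\frac1N\sum_it_i\hat f_i\Big(\frac k{2N}\Big),\label{eq:v}\\
\frac{h(z)}{h(1/z)}\equiv\prod_i\Big(1+\frac{t_i}{2N}
\sum_{k\in\Z}g_i\Big(\frac k{2N}\Big)z^k\Big).\label{eq:c}
\end{gather}
Multiply \eqref{eq:key} by $\exp\sum_it_i\hat f_i(0)$. By \eqref{eq:v},
$W_N$ is the coefficient of $t_1\cdots t_n$ in
\begin{equation}\label{eq:gen}
\exp\Big(\sum_i\mu_it_i+\sum_{i<j}\kappa_{ij}t_it_j\Big)\,F_N,
\end{equation}
where, as $N\to\infty$,
\begin{align*}
\mu_i&=\hat f_i(0)-\frac1N\sum_{k\ge1}\hat f_i\Big(\frac kN\Big)
\longrightarrow\int_\R f_i-\frac12\int_\R\hat f_i,\\
\kappa_{ij}&=\frac1{N^2}\sum_{k\ge1}k\,
\hat f_i\Big(\frac k{2N}\Big)\hat f_j\Big(\frac k{2N}\Big)
\longrightarrow2\int_\R|u|\hat f_i(u)\hat f_j(u)\,du .
\end{align*}
The coefficient of $t_T$ in the exponential therefore tends to $G(T)$.

We turn to $F_N$. For $k\ge1$, \eqref{eq:c} says that
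\[
c_k\equiv\frac1{2N}\sum_{S\ne\emptyset}t_S\,g_{S,N}(k),\qquad
g_{S,N}(k)=\frac1{(2N)^{|S|-1}}
\sum_{\substack{(k_i)\in\Z^S\\ \sum k_i=k}}\
\prod_{i\in S}g_i\Big(\frac{k_i}{2N}\Big).
\]
Each $g_i$ is bounded, compactly supported and continuous away from $0$.
Thus $g_{S,N}(k)$ is bounded uniformly in $k$ and $N$, vanishes for
$k>2N\sigma$, and tends to $g_S(u)$ whenever $N\to\infty$ and
$k/2N\to u>0$. For $|S|=1$ the last assertion is continuity. For $|S|>1$
it is dominated convergence, because $g_{S,N}(k)$ is the integral of a
step function on $\R^{|S|-1}$ which tends to the convolution integrand
off finitely many hyperplanes.

Expand $F_N$ in principal minors, and each minor linearly in its rows:
\begin{align*}
F_N&=\sum_{r\ge0}\frac{(-1)^r}{r!}\sum_{N<j_1,\dots,j_r\le M}
\det(c_{j_\ell+j_m})_{\ell,m=1}^r\\
&\equiv\sum_{r=0}^n\frac1{r!}\sum_{S_1,\dots,S_r}t_{S_1}\cdots t_{S_r}
\bigg[\frac{(-1)^r}{(2N)^r}\sum_{j_1,\dots,j_r>N}
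\det\big(g_{S_\ell,N}(j_\ell+j_m)\big)\bigg].
\end{align*}
Here the $S_\ell$ are disjoint and non-empty, and the bound $j_\ell\le M$
has been dropped because a larger $j_\ell$ produces a zero row. On
putting $j_\ell=\lceil2Nx_\ell\rceil$, the bracket becomes an integral
over $(1/2,\infty)^r$, which tends to $E(S_1,\dots,S_r)$ by dominated
convergence. Taking the coefficient of $t_1\cdots t_n$ in \eqref{eq:gen}
proves \eqref{eq:main}.

Finally, $g_S(u)=0$ for $u>\sum_{i\in S}\sigma_i$, while $x_\ell+x_m>1$
in \eqref{eq:E}. A non-zero term with $r\ge1$ therefore has
$\sum_{i\in S_\ell}\sigma_i>1$ for every $\ell$, and hence $r<\sigma$.
Support in $\sum|u_i|<q$ implies $\sigma\le q$, so $r<q$.
\end{proof}

\section{Support $\sum|u_j|<1$}\label{sect:1}

For a fundamental discriminant $d$, put
\[
Z_d(f)=\sum_\gamma f\Big(\gamma\,\frac{\log X}{2\pi}\Big),
\]
where $\frac12+i\gamma$ runs over the non-trivial zeros of
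$L(s,\chi_d)$, with multiplicity. Let $\mathcal D(X)$ be the set of
fundamental discriminants with $X/2\le|d|<X$.

\begin{theorem}\label{thm:1}
If $\prod_i\hat f_i(u_i)$ is supported in $\sum|u_i|<1$, then
\[
\lim_{X\to\infty}\frac1{|\mathcal D(X)|}\sum_{d\in\mathcal D(X)}
\prod_{i=1}^nZ_d(f_i)=\lim_{N\to\infty}W_N .
\]
\end{theorem}

The arithmetic input is Rubinstein's evaluation of the left side, which
comes from the explicit formula and \cite[Lemma 1]{Ru}. It is recorded
for unrestricted sums in \cite[Theorem 4.2]{MS}.

\begin{theorem}[Rubinstein \cite{Ru}]
Under the same hypothesis,
\[
\lim_{X\to\infty}\frac1{|\mathcal D(X)|}\sum_{d\in\mathcal D(X)}
\prod_{i=1}^nZ_d(f_i)=G([n]).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Only the term $r=0$ of \eqref{eq:main} remains, and it is $G([n])$.
\end{proof}

\section{Support $\sum|u_j|<2$}\label{sect:2}

Let $\mathcal D'(X)$ be the set of odd square-free integers in $[X,2X]$.
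For $I\subseteq S\subseteq[n]$ with $S\neq\emptyset$, define a linear
form and a measure on $[0,\infty)^S$ by
\[
y_{I,S}=\sum_{i\in S\setminus I}u_i-\sum_{i\in I}u_i,\qquad
d\nu_S=\prod_{i\in S}\hat f_i(u_i)\,du_i .
\]

\begin{theorem}[Gao \cite{Gao}]\label{thm:gao}
Assume GRH. If $\prod_i\hat f_i(u_i)$ is supported in $\sum|u_i|<2$,
then
\begin{equation}\label{eq:gao}
\begin{split}
&\lim_{X\to\infty}\frac{\pi^2}{4X}\sum_{d\in\mathcal D'(X)}
\prod_{i=1}^nZ_{8d}(f_i)\\
&\quad=\sum_{T_1\sqcup T_2\sqcup R=[n]}\
\prod_{i\in T_1}\Big(\int_\R f_i\Big)
\prod_{i\in T_2}\Big(-\frac12\int_\R\hat f_i\Big)\\
&\qquad\times\bigg(P(R)-\frac12
\sum_{\substack{T_3\sqcup S=R\\S\ne\emptyset}}P(T_3)
\sum_{I\subsetneq S}(-1)^{|I|}(-2)^{|S|}
\int_{y_{I,S}\ge1}d\nu_S\bigg).
\end{split}
\end{equation}
\end{theorem}

This is the version quoted in \cite[Theorem 5.1]{MS}. Gao's own
statement, for distinct zeros, results from applying the same
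inclusion--exclusion over set partitions to both sides, and the two
versions are equivalent by induction on $n$. The next theorem inherits
GRH from Gao's, as does \cite[Theorem 5.2]{MS}.

\begin{theorem}\label{thm:2}
Under the hypotheses of Theorem \ref{thm:gao},
\[
\lim_{X\to\infty}\frac{\pi^2}{4X}\sum_{d\in\mathcal D'(X)}
\prod_{i=1}^nZ_{8d}(f_i)=\lim_{N\to\infty}W_N .
\]
\end{theorem}

\begin{proof}
Let $\rho_{I,S}$ be the convolution of the functions
$\hat f_i\mathbf 1_{(-\infty,0)}$ for $i\in I$ and
$\hat f_i\mathbf 1_{(0,\infty)}$ for $i\in S\setminus I$. As the
$\hat f_i$ are even, $\rho_{I,S}$ is the density of the image of $\nu_S$
under $y_{I,S}$. Splitting each $g_i$ at the origin gives
\begin{equation}\label{eq:split}
g_S(y)=\sum_{I\subsetneq S}(-1)^{|I|}(-2)^{|S|}\rho_{I,S}(y)
\qquad(y>0),
\end{equation}
since $\rho_{S,S}$ vanishes on the positive axis. Therefore
\[
E(S)=-\frac12\int_1^\infty g_S(y)\,dy
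=-\frac12\sum_{I\subsetneq S}(-1)^{|I|}(-2)^{|S|}
\int_{y_{I,S}\ge1}d\nu_S .
\]
By \eqref{eq:G}, the right side of \eqref{eq:gao} is thus
$G([n])+\sum_{S\ne\emptyset}G([n]\setminus S)E(S)$, whatever the
support. These are the terms $r=0,1$ of \eqref{eq:main}, and for $q=2$
there are no others.
\end{proof}

\section{Support $\sum|u_j|<3$}\label{sect:3}

In this range the statement concerns random matrices alone.

\begin{theorem}\label{thm:3}
If $\prod_i\hat f_i(u_i)$ is supported in $\sum|u_i|<3$, then
$\lim_{N\to\infty}W_N$ equals the right side of \eqref{eq:gao} plus
\begin{equation}\label{eq:three}
\begin{split}
&\frac12\sum_{\substack{T\sqcup S\sqcup S'=[n]\\S,S'\ne\emptyset}}G(T)
\sum_{I\subsetneq S}\ \sum_{I'\subsetneq S'}
(-1)^{|I|+|I'|}(-2)^{|S|+|S'|}\\
&\qquad\times\iint_{y\ge1,\ y'\ge1}
\Big(\frac14-(y'-1)\,\delta(y-y')\Big)\,d\nu_S\,d\nu_{S'},
\end{split}
\end{equation}
where $y=y_{I,S}$ and $y'=y_{I',S'}$. The integral of
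$(y'-1)\delta(y-y')$ has its usual meaning, namely
$\int_1^\infty(y-1)\rho_{I,S}(y)\rho_{I',S'}(y)\,dy$.
\end{theorem}

\begin{proof}
The terms $r=0,1$ of \eqref{eq:main} were identified in Section
\ref{sect:2}, and only $r=2$ remains. By \eqref{eq:E},
\begin{align*}
E(S,S')&=\int_{1/2}^\infty\!\int_{1/2}^\infty
\big(g_S(2x)g_{S'}(2x')-g_S(x+x')g_{S'}(x+x')\big)\,dx\,dx'\\
&=\frac14\Big(\int_1^\infty g_S\Big)\Big(\int_1^\infty g_{S'}\Big)
-\int_1^\infty(y-1)g_S(y)g_{S'}(y)\,dy .
\end{align*}
Substituting \eqref{eq:split} for $g_S$ and $g_{S'}$ gives
\eqref{eq:three}.
\end{proof}

To recover the notation of \cite[Theorem 6.1]{MS}, expand $G(T)$ by
\eqref{eq:G} and put
\[
(S_4,\,I_1,\,I_1^c,\,I_2,\,I_2^c)
=(T_3,\,I,\,S\setminus I,\,I',\,S'\setminus I').
\]
The leading factor $\frac12$ of \eqref{eq:three} is not displayed in the
arXiv version of that theorem. The last sum there comes from a sum over
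two-element sets, and must be read as counting each \emph{unordered}
pair $\{(I_1,I_1^c),(I_2,I_2^c)\}$ once. With this reading the two
statements coincide. The distinction matters, because \eqref{eq:three}
need not vanish. For example, take $n=2$ and $f_1=f_2=f\neq0$, with
$\hat f$ real, of integral zero and supported in $1<|u|<\frac32$. Then
\eqref{eq:three} equals $-4\int_1^\infty(u-1)\hat f(u)^2\,du<0$.

\end{document}
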